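\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Coker{Coker}
\DeclareMathOperator\Lie{Lie}
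\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ram{Ram}
\DeclareMathOperator\ord{ord}

\title{Ramification of finite group scheme actions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brion showed that a curve with an action of a finite group scheme $G$ has a unique projective $G$-normal model, on which all orbits are Cartier divisors. We describe the ramification of this model, with no assumption on $G$ or on the action. Every stabilizer has a canonical filtration by normal subgroup schemes. The formulas of Hilbert and Hurwitz hold for this filtration, with one more term when the action is not generically free. The results extend to higher dimensions. For commutative $G$, we also classify generically free $G$-normal curves by their ramification data.
\end{abstract}

\section{Introduction}

The action of a finite group on a smooth curve is governed by its ramification groups. They give the structure of the stabilizers, and they give the genus through the formulas of Hilbert and Hurwitz (see \cite[Chap.~IV]{Serre}). For a finite group scheme $G$ in characteristic $p>0$, smooth curves have to be replaced with the $G$-normal curves of \cite{Br24}. The main result of that paper is that every $G$-curve has a unique projective $G$-normal model $X$, characterized by the property that its orbits are Cartier divisors. Brion asks there how $X$ is determined by ramification data on $Y=X/G$.

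The known answers concern special groups. Brion \cite{BrD} obtained the local structure of $X$ for diagonalizable $G$, and a Hurwitz formula for linearly reductive $G$. Earlier, Zalamansky \cite{Za} had defined a ramification divisor by means of the stabilizer, and proved a Hurwitz formula for infinitesimal diagonalizable groups. Mart\'inez-N\'u\~nez and Terpereau \cite{MT} classified $\mu_d$-normal curves. Fong, Maccan and Modin \cite{FMM} studied subgroups of elliptic curves, and noted that no classification was available for $\alpha_p$. Yet many further groups act on curves, see \cite{Go}. For arbitrary $G$, three difficulties arise:

\begin{itemize}
\item A faithful action may have a non-trivial generic stabilizer, which varies along the curve.
\item The local structure theorem of \cite{BrD} fails, already for generically free actions of $\alpha_{p^2}$ (Example \ref{ex:slice}).
\item The kernels of the action on the infinitesimal neighborhoods of a fixed point give the wrong value in Hilbert's formula, even if $X$ is smooth (Example \ref{ex:naive}).
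\end{itemize}

We show that the classical formulas nevertheless extend to all actions of all finite group schemes. Assume for simplicity that the ground field is algebraically closed, and let $X$ be a projective $G$-normal curve with quotient $q:X\to Y$. Let $N\subset G\times X$ be the closure of the generic stabilizer. This is a flat group scheme over $X$, of some order $|N|$. For a closed point $x$ with stabilizer $G_x$, our main results strengthen the statement that $G\cdot x$ is a Cartier divisor as follows.

\begin{itemize}
\item The fiber of $q$ through $x$ is $[G_x:N_x]$ times the divisor $G\cdot x$ (Corollary \ref{cor:index}).
\item There is a canonical chain of normal subgroup schemes $G_x=G_{x,0}\supset G_{x,1}\supset\cdots$, ending with $N_x$. Its first quotient embeds in $\bG_m$, and the others embed in $\bG_a$ (Theorem \ref{thm:filt}).
\item The arithmetic genus of $X$ is given by
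\begin{equation}\label{eqn:hurwitz}
\begin{split}
2p_a(X)-2={}&\frac{|G|}{|N|}\,\big(2g(Y)-2\big)+\frac{2\deg(\cO_N)}{|N|}\\
&+\sum_{G\cdot x}\,[G:G_x]\sum_{i\ge0}\big([G_{x,i}:N_x]-1\big),
\end{split}
\end{equation}
where $\cO_N$ is viewed as a vector bundle on $X$. Its degree is non-negative. For a faithful action, it is zero if and only if the action is generically free (Corollary \ref{cor:hurwitz}).
\end{itemize}

Formula (\ref{eqn:hurwitz}) comes from a description of the dualizing sheaf that holds for $G$-normal varieties of any dimension over any field (Theorem \ref{thm:hurwitz}). There, Hilbert's formula requires a separability condition on residue fields. This condition is automatic for curves over perfect fields and for linearly reductive groups, and it cannot be dropped even for constant groups. For wild Deligne--Mumford curves, a formula like (\ref{eqn:hurwitz}) is due to Kobin \cite{Ko}.

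We give three applications. For infinitesimal $G$, we compute the $\delta$-invariant of every singularity of a generically free $G$-normal curve (Proposition \ref{prop:delta}). For a subgroup $G$ of an elliptic curve $E$, we compute the defect of smoothness of the Picard scheme of $E\times^GX$ (Proposition \ref{prop:picard}). For commutative $G$, we answer Brion's question (Theorem \ref{thm:data}).

Section \ref{sec:prel} fixes notation and recalls what we need from \cite{Br24}. In Section \ref{sec:trans}, we construct flat covers of $[X/G]$ by discrete valuation rings, which replace the missing local structure theorem. They are used in Section \ref{sec:ram} to study the subgroups $G_{x,i}$, and in Section \ref{sec:hur} to prove the Hurwitz formula. Section \ref{sec:app} contains the applications.

Two questions are left open. First, we do not classify $G$-normal curves when $G$ is not commutative. Secondly, does the Hasse--Arf theorem extend? In other words, for a generically free action of a commutative group scheme, does $|G_x|$ divide $|G_{x,1}|+\cdots+|G_{x,i}|$ whenever $G_{x,i}\ne G_{x,i+1}$? This holds in Example \ref{ex:naive}, but the usual reduction to quotient groups is ruled out by Example \ref{ex:slice}.

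\section{Preliminaries}\label{sec:prel}

We work over a field $k$ of characteristic $p>0$. Varieties are separated, geometrically integral and of finite type. For a module $M$ and an ideal or ring element $J$, we write $M[J]$ for the submodule killed by $J$.

Let $G$ be a finite group scheme, of order $|G|$. A $G$-variety is \emph{$G$-normal} if every finite birational morphism of $G$-varieties onto it is an isomorphism. Unless otherwise stated, $X$ is a $G$-normal variety covered by $G$-stable affine open subsets; every $G$-curve has such a covering. The quotient $q:X\to Y$ is finite, and the morphism
\[ \gamma:G\times X\longrightarrow X\times_YX,\qquad (g,x)\longmapsto(g\cdot x,x) \]
is finite and surjective \cite[III.2.6.1]{DG}. The \emph{stabilizer} $S$ is the preimage of the diagonal under $\gamma$. It is a finite group scheme over $X$, with fibers $G_x$. We view $\cO_S$ as a coherent $\cO_X$-module. Its torsion submodule defines a closed subscheme $N\subset S$, and we denote the generic rank of $\cO_N$ by $|N|$.

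Embed $G$ in a general linear group $G^{\#}$ and set $X^{\#}=G^{\#}\times^GX$. This is a $G^{\#}$-torsor over the stack $\cX=[X/G]$. We use the following results of \cite{Br24}.

\begin{proposition}\label{prop:brion}
\begin{enumerate}
\item[{\rm (i)}] The varieties $Y$ and $X^{\#}$ are normal.
\item[{\rm (ii)}] The ideal sheaf of every closed $G$-stable subscheme of $X$, other than $X$, is invertible in codimension $1$. Conversely, a $G$-curve is $G$-normal if the orbits of its closed points have invertible ideal sheaves.
\item[{\rm (iii)}] The morphism $\gamma$ is faithfully flat over a dense open subset of $Y$.
\end{enumerate}
\end{proposition}

These are Corollaries 4.6 and 4.8 (followed by a quotient by the \'etale group $G/G^0$), Theorem 4.12 and Corollary 4.14, and Proposition 2.4 of that paper. By (iii), $\gamma$ is generically a torsor under $N$. Hence $|G|=|N|\deg(q)$. Moreover, for any morphism from a scheme $V$ to $\cX$, the finite morphism
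\begin{equation}\label{eqn:diag}
V\times_{\cX}V\longrightarrow V\times_YV
\end{equation}
is locally free of degree $|N|$ over the generic point of $Y$. Indeed, it is a base change of the diagonal of $\cX$ over $Y$, and for the flat cover $V=X$ it is $\gamma$.

We also use the theory of integrals \cite{Pareigis}. If $H$ is a finite locally free group scheme over any base, then the right invariant linear forms on $\cO_H$ form an invertible subsheaf $\cL_H\subset\cO_H^{\vee}$, and multiplication gives an isomorphism
\begin{equation}\label{eqn:int}
\cO_H\otimes\cL_H\stackrel{\sim}{\longrightarrow}\cO_H^{\vee}.
\end{equation}
In particular, finite group schemes over a field are Gorenstein, and so are their torsors. We fix a non-zero right invariant linear form $\int:\cO(G)\to k$.

\begin{lemma}\label{lem:big}
Outside a closed subset of $Y$ of codimension at least $2$, the variety $Y$ is regular, $q$ is flat, $X$ is Gorenstein, and $N$ is a flat subgroup scheme of $S$.
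\end{lemma}

\begin{proof}
The first two assertions hold as $Y$ is normal. Let $x\in X$ have codimension $1$, and let $z$ be the generic point of $G^{\#}\times\overline{\{x\}}$. The image of $z$ under the $G$-torsor $G^{\#}\times X\to X^{\#}$ has codimension $1$, hence is regular. So $z$ is a Gorenstein point, and then so is $x$.

The sheaf $\cO_S$ is $G$-linearized by conjugation. Thus its pull-back to $G^{\#}\times X$ descends to a coherent sheaf on $X^{\#}$, which is locally free modulo torsion in codimension $1$. Torsion subsheaves commute with flat pull-back between varieties, so $\cO_N$ is free at $x$. Finally, where $N$ is flat, the generic fiber of $N\times_XN$ is schematically dense. So $N$ is a subgroup scheme there.
\end{proof}

From now on we remove this closed subset and its preimage. This changes nothing if $X$ is a curve.

Let $y\in Y$ have codimension $1$. The semi-local scheme $X\times_Y\Spec(\cO_{Y,y})$ has a smallest non-empty closed $G$-stable subscheme $D_y$, namely the orbit of any point $x$ above $y$. Its ideal $\fm=\fm_y$ is principal by Proposition \ref{prop:brion}. Every proper $G$-stable ideal is contained in $\fm$. Dividing repeatedly by $\fm$, we see that every non-zero $G$-stable ideal is a power of $\fm$.

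\begin{definition}
The quotient $q$ is \emph{residually separable} at $y$ if $\cO(D_y)^G=\kappa(y)$.
\end{definition}

The stack $\cD=[D_y/G]$ is reduced and has a single point. So $\cO(D_y)^G$ is a field, and $\cD$ is a gerbe over it \cite[Tag 06QK]{SP}. This field is finite over $\kappa(y)$, and is purely inseparable over it because $\gamma$ is surjective. Hence the condition holds if $\kappa(y)$ is perfect, in particular for curves over a perfect field. It also holds if $G$ is linearly reductive, by exactness of invariants. For constant $G$, it means that $\kappa(x)/\kappa(y)$ is separable.

\section{Transversals}\label{sec:trans}

In this section and the next one, $y\in Y$ is a point of codimension $1$ at which $q$ is residually separable, and $x$ is a point above $y$. Let $O$ be the strict henselization of $\cO_{Y,y}$, with uniformizer $\pi$ and residue field $\kappa$.

\begin{definition}
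A \emph{transversal} at $y$ is an $O$-morphism $Z=\Spec(A)\to\cX_O$, where $A$ is a discrete valuation ring, finite over $O$ and with residue field $\kappa$, such that the schematic preimage of $\cD$ is $\Spec(\kappa)$.
\end{definition}

Given a transversal, we denote by $t$ a uniformizer of $A$. Then $A=O[t]$, since $A$ is totally ramified over $O$. Let $H$ be the automorphism group scheme of the point $\Spec(\kappa)\to\cX$, and set $P=Z\times_{\cX}X$. This is a $G$-torsor over $Z$, with an equivariant morphism to $X_O$.

\begin{proposition}\label{prop:trans}
There exists a transversal at $y$. For any transversal, $P\to X_O$ is finite locally free of degree $|H|$, with Gorenstein fibers. Moreover, $|H|=|G_x|=|N|\,[A:O]$.
\end{proposition}

\begin{proof}
We slice a smooth presentation, a standard device in the construction of quotients (see \cite{KM}). Let $W=X^{\#}\times_Y\Spec(O)$. The preimage $E\subset W$ of $\cD$ is an effective Cartier divisor, with the same support as the special fiber. As $\cD_{\kappa}$ is a gerbe over $\kappa$, the scheme $E$ becomes a homogeneous space under $G^{\#}$ over an algebraic closure of $\kappa$. So $E$ is smooth over $\kappa$, and has a $\kappa$-rational point $w$.

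Let $t$ be an equation of $E$ at $w$, and let $x_1,\dots,x_m\in\cO_{W,w}$ lift a regular system of parameters of $\cO_{E,w}$. Then $\cO_{W,w}$ is regular, and $A=\cO_{W,w}/(x_1,\dots,x_m)$ is a discrete valuation ring with uniformizer $t$ and residue field $\kappa$. A power of $t$ lies in $\pi A$. Thus $A$ is the local ring of an $O$-scheme of finite type at an isolated point of its special fiber. As $O$ is henselian, $A$ is finite over $O$ \cite[18.5.11]{EGA}. This gives a transversal.

Now take any transversal. Since $P$ is finite over $O$, it is finite over $X_O$. We have $\fm\,\cO(P)=t\,\cO(P)$, so a generator of $\fm$ is a non-zero-divisor on $P$. Modulo $\fm$, the morphism $P\to X_O$ is a base change of the $H$-torsor $\Spec(\kappa)\to\cD_{\kappa}\simeq BH$. By the local flatness criterion, $P\to X_O$ is flat. Its degree is $|H|$ and its fibers are Gorenstein, as this holds at the closed points.

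The groups $H$ and $G_x$ become isomorphic at a point of $P$ above $x$. Finally, $Z\times_{\cX}Z$ has degree $|H|$ over $Z$, and $Z\times_OZ$ has degree $[A:O]$. So the last equality follows from (\ref{eqn:diag}), after base change to $O$.
\end{proof}

Here and below, fiber products of $O$-schemes over $\cX$ or $Y$ are understood to be taken over $\cX_O$ or $O$.

\begin{corollary}\label{cor:index}
The ideal of the fiber of $q$ at $y$ is $\fm^{e_y}$, where $e_y=[G_x:N_x]$.
\end{corollary}

\begin{proof}
We have $\pi A=t^{[A:O]}A$. Pull back to $P$, which is faithfully flat over $X_O$.
\end{proof}

For subgroups of elliptic curves, this is the description of multiple fibers in \cite[Rem.~5.8]{Br24} and \cite{FMM}. We also obtain another characterization of $G$-normal curves.

\begin{corollary}
A $G$-curve $X$ over a perfect field is $G$-normal if and only if every closed point of $[X/G]$ lies in the image of a flat morphism from the spectrum of a discrete valuation ring.
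\end{corollary}

\begin{proof}
Transversals give one implication. Conversely, the ideal sheaf of an orbit pulls back under such a morphism to a non-zero ideal, which is invertible. By flat descent it is invertible along the orbit, and Proposition \ref{prop:brion} (ii) applies.
\end{proof}

For a curve with a faithful action of a diagonalizable group, $X/G_x\to Y$ is a $G/G_x$-torsor near $y$ \cite[Thm.~1]{BrD}. This fails for other commutative groups.

\begin{example}\label{ex:slice}
Let $k$ be algebraically closed, and define $X\subset\bA^3$ by
\[ t^p+v^{2p-1}t-v^{2p}z=v,\qquad z^p-v^pz+v^{p-1}t=0. \]
Both equations are invariant under the action of $G=\alpha_{p^2}$ given by
\[ w\cdot(v,t,z)=(v,\;t+v^2w,\;z+vw+w^p). \]
The $k[v]$-module $\cO(X)$ is free of rank $p^2$. Where $v\neq0$, put $\theta=t/v^2$. The equations become $z=\theta^p+v\theta-v^{1-2p}$ and
\[ \theta^{p^2}=a,\qquad\text{where } a=v^{p-2p^2}-v^{1-p}, \]
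and $G$ acts on $\theta$ by translation. As $a$ is not a $p$th power, $X$ is a curve. Its quotient is the $v$-line, and the action is free where $v\ne0$.

The only other point is the origin $x$, and $G_x=\alpha_p$. Its orbit has ideal $(v,t)$, which is generated by $t$ near $x$ in view of the first equation. So $X$ is $G$-normal. The generic fiber of $X/G_x\to Y$ is the $\alpha_p$-torsor of $p$th roots of $a$. Since $da$ has a pole at $v=0$, this does not extend to a torsor there. Thus $G/G_x$ does not act freely at the image of $x$.
\end{example}

\section{Ramification subgroups}\label{sec:ram}

\begin{definition}
For $i\ge0$, let $S_i$ be the closed subscheme of $S\times_Y\Spec(\cO_{Y,y})$ defined by the ideal $\cO_S[\fm^i]$. The \emph{$i$th ramification subgroup} $G_{x,i}$ is the fiber of $S_i$ at $x$.
\end{definition}

The $G_{x,i}$ form a decreasing sequence of closed subschemes of $G_{x,0}=G_x$, equal to $N_x$ for large $i$. If $G$ is constant, then $S$ is the disjoint union of the fixed point schemes $X^g$. So $g\in G_{x,i}$ if and only if the ideal of $X^g$ at $x$ is contained in $\fm^{i+1}$. In that case we recover the usual groups, in the lower numbering.

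\begin{theorem}\label{thm:filt}
Each $G_{x,i}$ is a normal subgroup scheme of $G_x$. Over an algebraic closure of $\kappa(x)$, the quotient $G_{x,0}/G_{x,1}$ embeds in $\bG_m$, and $G_{x,i}/G_{x,i+1}$ embeds in $\bG_a$ for all $i\ge1$.
\end{theorem}

We first express these subschemes in terms of a transversal. Write $Z\times_{\cX}Z=\Spec(C)$, and let $t_1,t_2\in C$ be the two pull-backs of $t$. We view $C$ as an $A$-algebra via $t=t_1$; it is free of rank $|H|$. We have $t_1C=t_2C$ and $C/tC=\cO(H)$. Since $A=O[t]$, the diagonal of $Z\times_OZ$ is cut out by the single element
\[ f=t_2-t_1. \]
So the automorphism group scheme of $Z\to\cX$ is the spectrum of $M=C/fC$. This group scheme and $S$ have isomorphic pull-backs to $P$. The formation of $M[t^i]$ commutes with flat base change. Thus, at a point of $P$ above $x$, the $G_{x,i}\subset G_x$ are identified with the subschemes
\[ H_i=\Spec\big(M/(M[t^i]+tM)\big)\subset H. \]
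The residue field of such a point is algebraic over $\kappa(x)$. The ideal $\fa_i\subset\cO(H)$ of $H_i$ is the image of $(fC:t^i)$, and
\begin{equation}\label{eqn:order}
|H_i|=\dim_{\kappa}(t^iM/t^{i+1}M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
The functor $M\mapsto M/M[t^i]$ on finite $A$-modules commutes with tensor products, as one checks on cyclic modules. So $M/M[t^i]$ is a quotient Hopf algebra of $M$, and $H_i$ is a subgroup scheme. As $\fm$ is $G$-stable, $S_i$ is stable under the action $h\cdot(g,x)=(hgh^{-1},h\cdot x)$ of $G$ on $S$. Hence $G_{x,i}$ is normal in $G_x$, and $H_i$ is normal in $H$.

Write $Z\times_{\cX}Z\times_{\cX}Z=\Spec(C')$. For $a\in C$, let $a_{12},a_{23},a_{13}\in C'$ be its images under the three projections, which are flat. We use a bar for reduction modulo $t_1$. Then $C'/t_1C'=\cO(H\times H)$, and these three elements reduce to $\bar a(g)$, $\bar a(h)$ and $\bar a(gh)$.

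The unit $u=t_2/t_1\in C$ satisfies $u_{13}=u_{12}u_{23}$, so $\bar u$ is a character of $H$. As $f=t(u-1)$, we have $\fa_1=(\bar u-1)$. Thus $H_1$ is the kernel of $\bar u$.

Now let $i\ge1$. We first show that $\fa_{i+1}/\fa_i$ is principal. The algebra $\cO(H/H_i)$ is Gorenstein, so the annihilator of its augmentation ideal is spanned by one element $\lambda$. View $\lambda$ as a function on $H$; it is invariant under $H_i$ on both sides. By flatness of $H\to H/H_i$, the ideals $\fa_i$ and $\lambda\cO(H)$ are the annihilators of each other.

Let $\fb\subset\cO(H)$ be the image of $(t^{i+1}C:f)$. We claim that $\fb=\lambda\cO(H)$. If $t^ia=fa'$ and $fb=t^{i+1}b'$, then $ab=ta'b'$. So $\fa_i\fb=0$, that is, $\fb\subset\lambda\cO(H)$. By the theory of elementary divisors applied to $f:C\to C$, together with (\ref{eqn:order}), both ideals have dimension $|H_i|$. This proves the claim.

We may thus choose $c,\varphi\in C$ such that
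\[ \bar c=\lambda,\qquad fc=t^{i+1}\varphi. \]
Then $\bar\varphi\in\fa_{i+1}$. Conversely, suppose that $t^{i+1}a=fb$. Then $\bar b\in\fb$, so $b=cb_1+tb_2$ for some $b_1,b_2\in C$. This gives $t^i(a-\varphi b_1)=fb_2$. Therefore $\fa_{i+1}=\fa_i+(\bar\varphi)$.

It remains to show that $\bar\varphi$ is additive on $H_i$. The function $\lambda(gh)-\lambda(g)$ vanishes on $H\times H_i$, hence is killed by $\lambda(h)$. So
\[ c_{13}c_{23}=c_{12}c_{23}+t_1b \]
for some $b\in C'$. Multiply the identity $f_{13}=f_{12}+f_{23}$ by $c_{13}c_{23}$ and divide by $t_1$. We obtain
\[ t_1^i\,\big(c_{23}\varphi_{13}-c_{23}\varphi_{12}-u_{12}^{i+1}c_{13}\varphi_{23}\big)=b\,f_{12}. \]
By flatness of $a\mapsto a_{12}$, the expression in parentheses lies in the ideal of $C'$ generated by $(fC:t^i)_{12}$. So its reduction vanishes on $H_i\times H$. On that scheme, $\bar u(g)=1$ and $\lambda(gh)=\lambda(h)$. Hence
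\[ \lambda(h)\,\big(\bar\varphi(gh)-\bar\varphi(g)-\bar\varphi(h)\big)=0\quad\text{on } H_i\times H. \]
As the annihilator of $\lambda$ is $\fa_i$, the second factor vanishes on $H_i\times H_i$. So $\bar\varphi:H_i\to\bG_a$ is a homomorphism with kernel $H_{i+1}$.
\end{proof}

The last part of this proof is an explicit form of a Bockstein spectral sequence argument, for the complex $f:C\to C$. The theorem shows that $G_x/N_x$ is geometrically an extension of some $\mu_m$ by a unipotent group, whatever $G$ is.

\begin{example}\label{ex:naive}
Set $r=p^2$, and let $G=\alpha_r$ act on $\bA^1$ by
\[ w\cdot t=t+t^rw^p+t^{2r}w. \]
This is an action because $t^r$ is invariant, and it is generically free. With $F=w^p+t^rw$, we have $\cO(S)=k[t,w]/(w^r,t^rF)$. At the origin $x$, the ideal of $S_i$ is $(w^r,t^{r-i}F)$ for $i\le r$. Also, $(w^r,F)=(t^{(p+1)r}w,F)$. Therefore
\[ G_{x,i}=G\ \text{ for } i<r,\qquad G_{x,i}=\alpha_p\ \text{ for } r\le i<(p+2)r, \]
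and the later groups are trivial. This gives $\sum_i(|G_{x,i}|-1)=2r(r-1)$.

The kernel of the action on $k[t]/(t^{i+1})$ equals $G_{x,i}$ for $i<2r$, but is trivial for $i\ge2r$. So these kernels give a strictly smaller sum.
\end{example}

\section{The Hurwitz formula}\label{sec:hur}

By Lemma \ref{lem:big}, the relative dualizing sheaf $\omega_{X/Y}$ is invertible, and $\omega_X\simeq q^*\omega_Y\otimes\omega_{X/Y}$. Let $\cL=\cL_N$ be the sheaf of integrals of $N$. Taking determinants in (\ref{eqn:int}) gives
\begin{equation}\label{eqn:det}
\cL^{\otimes-|N|}\simeq\det(\cO_N)^{\otimes2}.
\end{equation}

\begin{theorem}\label{thm:hurwitz}
The sheaf $\omega_{X/Y}\otimes\cL$ has a non-zero global section $s$, canonical up to a scalar. For any $y\in Y$ of codimension $1$ and any $x$ above $y$, the following hold.
\begin{enumerate}
\item[{\rm (i)}] The ideal of the zero scheme of $s$ above $y$ is $\fm_y^{d_y}$ for an integer $d_y\ge0$.
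\item[{\rm (ii)}] We have $d_y=0$ if and only if $G_x=N_x$.
\item[{\rm (iii)}] If $q$ is residually separable at $y$, then
\[ d_y=\sum_{i\ge0}\big([G_{x,i}:N_x]-1\big). \]
\end{enumerate}
\end{theorem}

We will define a map of modules on $X$, and compute its cokernel on a transversal. The constructions are local on $Y$ and commute with flat base change on $Y$, so we use affine notation.

\begin{lemma}\label{lem:dual}
Let $R\to R'$ be finite locally free with Gorenstein fibers, and $\omega=\Hom_R(R',R)$. Let $J$ be the kernel of the multiplication $R'\otimes_RR'\to R'$. For any $R$-module $Q$, there is a functorial isomorphism
\[ (R'\otimes_RR'\otimes_RQ)[J]\simeq\omega^{-1}\otimes_RQ. \]
\end{lemma}

\begin{proof}
We have $R'\otimes_R(R'\otimes_RQ)=\Hom_R(\omega,R'\otimes_RQ)$. The elements killed by $J$ are exactly the $R'$-linear maps, and $\omega$ is invertible over $R'$.
\end{proof}

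Let $V\to\cX$ be finite and flat with Gorenstein fibers; we only need $V=X$, $G\times X$ and, over $O$, the schemes $Z$ and $P$. Set
\[ B_V=\cO(V\times_YV),\qquad C_V=\cO(V\times_{\cX}V), \]
and let $J_V\subset B_V$ be the ideal of the diagonal. By Lemma \ref{lem:dual}, we have $B_V[J_V]\simeq\omega_{V/Y}^{-1}$. Multiplication defines a map of $\cO(V)$-modules
\[ \nu_V:(C_V/J_VC_V)\otimes_{\cO(V)}B_V[J_V]\longrightarrow C_V[J_V]. \]
It is an isomorphism wherever $C_V$ is flat over $B_V$. By (\ref{eqn:diag}), this is so over the generic point of $Y$.

\begin{lemma}\label{lem:change}
Let $h:V'\to V$ be a finite flat morphism over $\cX$, with Gorenstein fibers. Then $\Coker(\nu_{V'})\simeq h^*\Coker(\nu_V)\otimes\omega_{V'/V}^{-1}$.
\end{lemma}

\begin{proof}
For a $B_V$-module $Q$, set $\Phi(Q)=(Q\otimes_{B_V}B_{V'})[J_{V'}]$. As $B_{V'}$ is flat over $B_V$, we have
\[ (Q\otimes_{B_V}B_{V'})[J_V]=Q[J_V]\otimes_{\cO(V)}\cO(V'\times_VV'). \]
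Since $J_VB_{V'}\subset J_{V'}$, Lemma \ref{lem:dual} yields $\Phi(Q)\simeq Q[J_V]\otimes_{\cO(V)}\omega_{V'/V}^{-1}$, functorially in $Q$.

Now $C_{V'}=C_V\otimes_{B_V}B_{V'}$. The image of $\nu_V$ is the sum of the images of $B_V[J_V]$ under all $B_V$-linear maps $B_V\to C_V$. The image of $\nu_{V'}$ is the sum of the images of $\Phi(B_V)\to\Phi(C_V)$ over the same maps. The lemma follows by right exactness of the tensor product.
\end{proof}

\begin{lemma}\label{lem:herbrand}
For a transversal $Z$, the $A$-module $\Coker(\nu_Z)$ has length $\sum_{i\ge0}(|H_i|-|N|)$.
\end{lemma}

\begin{proof}
This is a Herbrand quotient argument. We have $B=B_Z=A[T]/(F)$, where $F$ is the minimal polynomial of $t$ over $O$. Write $F=ff'$ with $f=T-t$. Both factors are monic, so $B[f]=f'B$ and $B[f']=fB$. For a $B$-module $Q$, set
\[ h^0(Q)=Q[f']/fQ,\qquad h^1(Q)=Q[f]/f'Q. \]
These are the cohomology modules of the periodic complex with differentials $f$ and $f'$. They vanish for $Q=B$. If $Q$ has finite length, then both have length $\ell(Q)-\ell(fQ)-\ell(f'Q)$.

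The map $\nu_Z$ is multiplication by $f'$ from $M=C/fC$ to $C[f]$. Its kernel is $h^0(C)$ and its cokernel is $h^1(C)$. By (\ref{eqn:diag}), the module $C\otimes_AA_t$ is free of rank $|N|$ over the Artinian ring $B\otimes_AA_t$. So $C$ contains a free $B$-module with quotient $Q$ of finite length. Then $h^j(C)\simeq h^j(Q)$ for $j=0,1$. Hence the kernel and cokernel of $\nu_Z$ have the same finite length.

As $C[f]$ is torsion-free over $A$, this kernel is the torsion submodule of $M$. Since $M$ has rank $|N|$, its length is given by (\ref{eqn:order}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
In this proof we write $B,C,J$ for $B_X,C_X,J_X$. Then $C=\cO(G)\otimes\cO_X$ and $C/JC=\cO_S$. The form $(a,b)\mapsto\int ab$ identifies $C$ with its dual over $\cO_X$. It identifies $C[J]$ with $\cO_S^{\vee}=\cO_N^{\vee}$.

The form $\int$ and the functions on $G\times X$ coming from $B$ are invariant under right translation by $N$. So the image of $B[J]$ in $\cO_N^{\vee}$ consists of right invariant forms. This defines
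\[ s:\omega_{X/Y}^{-1}\simeq B[J]\longrightarrow\cL. \]
By construction, $\nu_X$ is the composition
\[ \cO_S\otimes\omega_{X/Y}^{-1}\twoheadrightarrow\cO_N\otimes\omega_{X/Y}^{-1}\xrightarrow{\ 1\otimes s\ }\cO_N\otimes\cL\simeq\cO_N^{\vee}. \]
As $\nu_X$ is generically an isomorphism, $s\ne0$. Moreover,
\begin{equation}\label{eqn:coker}
\Coker(\nu_X)\simeq\cO_N\otimes\Coker(s).
\end{equation}

(i) By (\ref{eqn:coker}), the ideal of the zero scheme of $s$ is the annihilator of $\Coker(\nu_X)$. Apply Lemma \ref{lem:change} to the action and to the projection $G\times X\to X$. It shows that the two pull-backs of this ideal agree. So the ideal is $G$-stable, and hence is a power of $\fm_y$ above $y$.

(ii) Suppose that $G_x=N_x$. Then $S=N$ at $x$ by Nakayama's lemma, and hence above $y$ by equivariance. So $(G\times X)/N\to X\times_YX$ is a finite monomorphism there, that is, a closed immersion. Both sides are locally free of the same degree over $X$, so it is an isomorphism. Thus $C$ is flat over $B$, and $d_y=0$.

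Conversely, suppose that $d_y=0$. After henselizing $\cO_{Y,y}$, our finite algebras are products of local ones. Let $B_0$ be the factor of $B$ at the diagonal point above $x$, and $C_0=C\otimes_BB_0$. Both are free over $\cO_{X,x}$. By (\ref{eqn:diag}), the rank of $C_0$ is $|N|$ times that of $B_0$.

Let $\beta$ generate $B_0[J]$. As $\nu_X$ is surjective, $\beta C_0=C_0[J]$. This is a direct summand of $C_0$ of rank $|N|$, since $\cO_N^{\vee}$ is a subbundle of $C^{\vee}$. Denote by a bar the base change to $\kappa(x)$. Then $\beta\bar C_0$ has a basis $\beta c_1,\dots,\beta c_{|N|}$. The ring $\bar B_0$ is Artinian, local and Gorenstein, with maximal ideal $J\bar B_0$, so its socle is spanned by $\beta$. Hence the map $\bar B_0^{\,|N|}\to\bar C_0$ given by the $c_j$ is injective on the socle. It is therefore injective, and bijective by counting dimensions. So $\cO(G_x)=\bar C_0/J\bar C_0$ has dimension $|N|$.

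(iii) Choose a transversal. By Proposition \ref{prop:trans}, Lemma \ref{lem:change} applies to $P\to X_O$ as well as to $P\to Z$. The scheme $P$ is semi-local, and $\fm\,\cO(P)=t\,\cO(P)$. So (\ref{eqn:coker}) gives
\[ \big(\cO(P)/t^{d_y}\cO(P)\big)^{|N|}\simeq\Coker(\nu_Z)\otimes_A\cO(P). \]
As $\cO(P)$ is free over $A$, the length of $\Coker(\nu_Z)$ is $|N|\,d_y$. We conclude by Lemma \ref{lem:herbrand}.
\end{proof}

\begin{corollary}\label{cor:hurwitz}
Let $X$ be a projective $G$-normal curve over a perfect field, and choose a point $x$ above each closed point $y\in Y$. Then
\[ \deg(\omega_X)=\frac{|G|}{|N|}\deg(\omega_Y)+\frac{2\deg(\cO_N)}{|N|}+\sum_y\deg(D_y)\sum_{i\ge0}\big([G_{x,i}:N_x]-1\big). \]
In particular, {\rm (\ref{eqn:hurwitz})} holds if $k$ is algebraically closed. Moreover, $\deg(\cO_N)\ge0$. For a faithful action, equality holds if and only if the action is generically free.
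\end{corollary}

\begin{proof}
Take degrees in Theorem \ref{thm:hurwitz} and use (\ref{eqn:det}). The bundle $\cO_N$ is a quotient of $\cO(G)\otimes\cO_X$. It defines a morphism from $X$ to a Grassmannian, and $\det(\cO_N)$ is the pull-back of an ample sheaf. So its degree is non-negative, and is zero exactly when this morphism is constant. In that case $N=N_0\times X$, where $N_0\subset G$ acts trivially on $X$.
\end{proof}

\begin{remark}\label{rem:trace}
Assume that the action is generically free. Then $\cL=\cO_X$. By the proof of Lemma \ref{lem:dual}, the section $s$ of $\omega_{X/Y}$ is the trace map
\[ \tau:q_*\cO_X\longrightarrow\cO_Y,\qquad \tau(a)(x)=\textstyle\int a(g\cdot x). \]
If $X$ is a smooth curve over a perfect field, the theorem says that the divisor of $\tau$ is the ramification divisor defined in \cite{Za}. If $G$ is linearly reductive, then the unipotent group $G_{x,1}$ is trivial. So $d_y=|G_x|-1$, which is the formula of \cite{BrD}.
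\end{remark}

\begin{example}
Let $G$ be the first Frobenius kernel of ${\rm PGL}_2$, acting on $\bP^1$. Then $S$ is flat by homogeneity, so every $d_y$ is zero, and $q$ has degree $p$. Here the whole correction in (\ref{eqn:hurwitz}) comes from the generic stabilizer: $\deg(\cO_N)=(p-1)|N|$.
\end{example}

\begin{example}
The assumption in Theorem \ref{thm:hurwitz} (iii) is needed already for constant groups; see \cite{dS} for a study of that case. Let $a_1,a_2\in k$ be $p$-independent, and let $X\subset\bA^3$ be the regular curve given by $z_j^p-v^{p-1}z_j=a_j$ for $j=1,2$. The group $(\bZ/p\bZ)^2$ acts by $z_j\mapsto z_j+c_jv$. At $v=0$, the different has exponent $2(p-1)$, whereas $\sum_i(|G_{x,i}|-1)=p^2-1$.
\end{example}

\section{Applications to curves and surfaces}\label{sec:app}

In this section, $k$ is algebraically closed and $X$ is a generically free $G$-normal curve. Thus $e_y=|G_x|$ and $d_y=\sum_i(|G_{x,i}|-1)$. By \cite[Lem.~5.3]{Br24}, we have $\dim\Lie(G)\le1$ and $\cO(G^0)\simeq k[w]/(w^{|G^0|})$.

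\begin{proposition}\label{prop:delta}
Let $G$ be infinitesimal of order $n>1$. View a generator $\xi$ of $\Lie(G)$ as a rational vector field on the normalization $\tilde X$. Let $\tilde x\in\tilde X$ be the point above a closed point $x$, and $\delta_x=\dim(\cO_{\tilde X,\tilde x}/\cO_{X,x})$. Then
\[ 2\delta_x=[G:G_x]\sum_{i\ge0}(|G_{x,i}|-1)-(n-1)\ord_{\tilde x}(\xi). \]
\end{proposition}

\begin{proof}
Let $t$ be a uniformizer at $\tilde x$. As $k(Y)=k(X)^n$ \cite[Prop.~5.1]{Br24}, the elements $1,t,\dots,t^{n-1}$ form a basis of $\cO_{\tilde X,\tilde x}$ over $\cO_{Y,y}$. The coefficient $\tau_0$ of $t^{n-1}$ generates $\omega_{\tilde X/Y}$ at $\tilde x$.

Over the generic point of $Y$, the element $(t\otimes1-1\otimes t)^{n-1}$ is killed by the ideal of the diagonal. Under Lemma \ref{lem:dual}, it sends $\tau_0$ to $1$. It sends $\tau$ to
\[ \textstyle\int\big(\xi(t)w+\cdots\big)^{n-1}=\xi(t)^{n-1}\int w^{n-1}, \]
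where $w$ is scaled to be dual to $\xi$. Also, $\int w^{n-1}\ne0$ by (\ref{eqn:int}). So $\tau/\tau_0$ has order $(n-1)\ord_{\tilde x}(\xi)$.

On the other hand, $\tau$ generates $\fm^{d_y}\omega_{X/Y}$, and $\omega_{\tilde X/Y}=\fc\,\omega_{X/Y}$, where $\fc$ is the conductor. A generator of $\fm$ has order $\dim(\cO_{X,x}/\fm)=[G:G_x]$ at $\tilde x$. The conductor has order $2\delta_x$, as $X$ is Gorenstein. So $\tau/\tau_0$ has order $[G:G_x]d_y-2\delta_x$.
\end{proof}

The next formula is proved in \cite{FMM} for $G=\bZ/p\bZ$, and for one $\alpha_p$-curve in each characteristic.

\begin{proposition}\label{prop:picard}
Assume that $X$ is projective and that $G$ is a subgroup scheme of an elliptic curve $E$. Then the smooth surface $\Sigma=E\times^GX$ satisfies
\[ h^1(\Sigma,\cO_{\Sigma})-\dim\Pic^0_{\Sigma}=\max\Big(0,\ \sum_y\lfloor d_y/e_y\rfloor-1\Big). \]
\end{proposition}

\begin{proof}
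By \cite[Lem.~3.1]{FMM}, the left-hand side is $\dim H^0(X,\omega_X)^G-g(Y)$. Since $G$ is commutative, $\int$ is also left invariant, and so $\tau$ is $G$-invariant. The invariant rational sections of $\omega_X$ are therefore the $q^*\eta\otimes\tau$, where $\eta$ is a rational differential on $Y$. By Corollary \ref{cor:index} and Theorem \ref{thm:hurwitz}, such a section is regular if and only if $e_y\ord_y(\eta)+d_y\ge0$ for all $y$. Hence
\[ H^0(X,\omega_X)^G=H^0\big(Y,\omega_Y(\textstyle\sum_y\lfloor d_y/e_y\rfloor\,y)\big), \]
and the Riemann--Roch theorem gives the result.
\end{proof}

Finally, let $G$ be commutative with $\dim\Lie(G)\le1$, and fix a smooth projective curve $Y$ with function field $L$. A \emph{$G$-cover} of $Y$ is a projective, generically free $G$-normal curve with an identification of its quotient with $Y$. For a closed point $y$, let $O_y$ be the henselization of $\cO_{Y,y}$ and $L_y$ its fraction field. Using flat cohomology, define the group of \emph{ramification data} at $y$ as
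\[ \Ram_y(G)=H^1(L_y,G)/H^1(O_y,G). \]
For example, $\Ram_y(\mu_n)=\bZ/n\bZ$ and $\Ram_y(\alpha_{p^m})=L_y/(O_y+L_y^{p^m})$.

There is a standard exact sequence
\begin{equation}\label{eqn:loc}
0\to H^1(Y,G)\to H^1(L,G)\xrightarrow{(\rho_y)}\bigoplus_y\Ram_y(G)\xrightarrow{\ \partial\ }H^2(Y,G).
\end{equation}
Indeed, $G$ is the kernel of an isogeny of smooth commutative groups. So its flat cohomology is the \'etale hypercohomology of a complex with two terms \cite[III.3.9]{Milne}, and $H^2(O_y,G)=0$. Localization and excision \cite[III.1.25, III.1.28]{Milne} then give (\ref{eqn:loc}). The first map is injective because a rational section of a finite $Y$-scheme is regular.

We now obtain an analogue of Pardini's description of abelian covers \cite{Pardini}.

\begin{theorem}\label{thm:data}
\begin{enumerate}
\item[{\rm (i)}] Taking the generic fiber identifies the isomorphism classes of $G$-covers of $Y$ with the classes in $H^1(L,G)$ that have non-zero image in $H^1(L,Q)$ for every quotient $Q$ of $G$ of prime order.
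\item[{\rm (ii)}] The subgroups $G_{x,i}\subset G$ of a $G$-cover depend only on its datum $\rho_y$ at $y=q(x)$. They are all trivial if and only if $\rho_y=0$.
\item[{\rm (iii)}] The data $\rho=(\rho_y)$ of a $G$-cover satisfy $\partial\rho=0$, and determine it up to twisting by a $G$-torsor over $Y$. Conversely, let $\rho$ satisfy $\partial\rho=0$ and have non-zero image for every $Q$ as in {\rm (i)}. Then there exist $G$-covers with data $\rho$, and $H^1(Y,G)$ acts simply transitively on their isomorphism classes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A $G$-action on a function field in one variable has a unique projective $G$-normal model \cite[Cor.~3.4, Cor.~4.4]{Br24}. So we have to decide when the algebra $K$ of a $G$-torsor over $L$ is a field. The stated condition is clearly necessary.

For the converse, write $G=G^0\times G(k)$. The tensor product of a separable and a purely inseparable extension is a field, so we may treat the two factors separately. For $G(k)$, the assertion is Galois theory. Let $G$ be infinitesimal of order $p^m>1$. The $p^{m-1}$th powers in $\cO(G)\simeq k[w]/(w^{p^m})$ form the algebra of a quotient $Q$ of order $p$. The associated $Q$-torsor has algebra $L[K^{p^{m-1}}]$. This torsor is non-trivial and $Q$ is $\alpha_p$ or $\mu_p$, so this algebra is a field of degree $p$ over $L$. It embeds in the residue field of the local ring $K$. That residue field is purely inseparable over $L$, and contains an element whose $p^{m-1}$th power is not in $L$. So its degree is at least $p^m$, and it equals $K$.

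(ii) The stack $\cX_{O_y}$ is normal, is finite over $BG\times\Spec(O_y)$, and has generic fiber $\Spec(L_y)$. It is therefore the normalization of $BG\times\Spec(O_y)$ in the $L_y$-point given by the generic torsor. Twisting by a $G$-torsor over $O_y$ is an automorphism of $BG\times\Spec(O_y)$ that acts trivially on automorphism groups. So two covers with the same $\rho_y$ give isomorphic stacks over $O_y$, compatibly with the embeddings of the stabilizers in $G$. By the description in terms of a transversal, they have the same $G_{x,i}$.

If $\rho_y=0$, the above normalization is $\Spec(O_y)$, and $G_x$ is trivial. If $G_x$ is trivial, then $q$ is a torsor near $y$, and $\rho_y=0$.

(iii) This follows from (i) and (\ref{eqn:loc}).
\end{proof}

\begin{example}
For $G=\alpha_p$, we have $H^1(L,G)=L/L^p\simeq dL$. So the $\alpha_p$-covers of $Y$ correspond to the non-zero exact rational differentials $da$, via the equation $z^p=a$. The datum $\rho_y$ is the polar part of $da$ at $y$.

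Suppose that $da$ has a pole of order $m_y>0$ at $y$. Then $x$ is fixed, and hence is smooth by Proposition \ref{prop:brion} (ii). The vector field $\partial/\partial z$ vanishes to order $m_y$ at $x$. So $G_{x,i}=\alpha_p$ exactly for $i<m_y$, and
\[ 2p_a(X)-2=p\,(2g(Y)-2)+(p-1)\sum_ym_y, \]
where the sum runs over the poles of $da$.
\end{example}

\end{document}
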